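\documentclass[10pt]{article}
\usepackage[top=0.9in,bottom=1.1in,left=1.05in,right=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\MCL}{\mathcal{L}}
\newcommand{\MCP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dF}{\mathrm{D}_{\Phi}}
\newcommand{\Ein}{\mathcal{E}_{\mathrm{in}}}
\newcommand{\Eout}{\mathcal{E}_{\mathrm{out}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

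\title{Potential and monotone mean-field interactions\\ are free of the curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error made when a mean-field interaction is evaluated at an empirical measure of $n$ points in $\RR^d$ instead of their law. For interactions that are merely Lipschitz in the Wasserstein metric, this error can be of order $n^{-1/d}$. The known remedies require either differentiability in the measure or Lipschitz continuity in a much weaker metric. We prove that neither is needed for two basic classes: Wasserstein gradients of arbitrary, possibly nonconvex, energies, and gradients of Lasry--Lions monotone couplings. If such a field is Lipschitz in the state and in $\W_p$, $1\le p\le 2$, its mean square error is $O(n^{-1/p})$. The constant depends only on the Lipschitz constant and the variance of the law, and the exponent is optimal. We deduce dimension-free rates for three problems: 1.~Propagation of chaos for gradient, kinetic and Hamiltonian McKean--Vlasov dynamics; 2.~The $\varepsilon$-Nash property of mean-field equilibria; 3.~The convergence of open-loop Nash equilibria of convex games. The proof plays the stability of the interaction under resampling against a perturbation of the law that depends on the sample.
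\end{abstract}

\section{Introduction}\label{sec:intro}

A mean-field approximation replaces the empirical measure $\bar\mu^n$ of $n$ particles or players by a law $\mu$. In the coupling method \cite{Sznitman}, its accuracy is governed by one quantity,
\begin{equation}\label{eq:intro}
\EE\,\frac1n\sum_{i=1}^n\big|b(X^i,\bar\mu^n)-b(X^i,\mu)\big|^2,\qquad X^1,\dots,X^n\ \text{i.i.d. with law }\mu,
\end{equation}
where $b$ is the interaction. The standard hypothesis is that $b$ is Lipschitz in the state and in a Wasserstein metric \cite{CDbook}. One then bounds \eqref{eq:intro} by the squared distance between $\bar\mu^n$ and $\mu$, which is of order $n^{-2/d}$ in high dimensions \cite{Dudley,FG}. This is how the curse of dimensionality (CoD) enters propagation of chaos, the construction of $\varepsilon$-Nash equilibria \cite{CD13}, and the convergence of Nash equilibria \cite{JT,JM}.

There are two general ways around the CoD. The first is smoothness. For pairwise interactions \eqref{eq:intro} is $O(1/n)$ \cite{Sznitman}, and dimension-free rates persist when $b$ has enough derivatives in the measure \cite{DLR,ST,CST}. Recently, Arnese and Lacker \cite{AL} obtained the sharp local rate of chaos for drifts with six bounded derivatives. The second way is due to Han, Hu and Long \cite{HHL}. They assume that $b$ is Lipschitz for an integral probability metric (IPM) whose test functions have small Rademacher complexity, and they derive dimension-free rates for McKean--Vlasov equations and mean-field games. Some extra hypothesis is necessary: a Wasserstein-Lipschitz drift can really suffer from the CoD \cite{AL}, and so can a Lipschitz cost in mean-field control \cite{Munoz}.

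We show that the extra hypothesis can be a structure that many models already have. Drifts of Wasserstein gradient flows and mean-field Langevin dynamics derive from a potential \cite{HRSS,Chizat,CRW}. Mean-field games are most often assumed to be potential or monotone in the sense of Lasry and Lions \cite{LL}. Either property, together with the usual Wasserstein-Lipschitz bound, makes \eqref{eq:intro} dimension-free. The empirical measure remains at distance $n^{-1/d}$ from its law, but such an interaction cannot detect this.

The closest earlier results concern convex energies. Chen, Ren and Wang \cite{CRW} assume a $\W_1$-Lipschitz gradient and a uniform logarithmic Sobolev inequality, and prove an $O(1/n)$ bound between the particle system and the \emph{stationary} mean-field law at large times; see also \cite{Nitanda}. Dimension-free estimates for convex control problems with bounded second derivatives are in \cite{JL}. Our estimate holds at every law, needs neither convexity nor noise, allows the weaker $\W_2$-Lipschitz hypothesis used in \cite{Chizat}, and covers monotone couplings that have no potential.

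The proof combines classical ideas. Where \cite{HHL} uses uniform convergence over a function class, we use stability under the replacement of one sample, as in learning theory \cite{BE,SSSS}. The same exchange argument gives the known $O(1/n)$ bias of twice differentiable functionals \cite{CST}. Stability controls only the pairing of a coupling with $\bar\mu^n-\mu$. To reach the field itself we perturb the law, in the manner of Minty's trick \cite{Minty} for monotone couplings and of Landau's inequality $\|u'\|_\infty^2\le C\|u\|_\infty\|u''\|_\infty$ for potential ones. The perturbation moves mass along the random error field, and the main point is that it is itself stable.

\medskip
We prove the following results, for $1\le p\le2$.
\begin{enumerate}
\item For a potential or monotone field that is $L$-Lipschitz in the state and in $\W_p$, the error \eqref{eq:intro} is at most $72L^2\,\mathrm{Var}(\mu)\,n^{-1/p}$ in every dimension (Theorem~\ref{thm:main});
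\item The exponent $1/p$ is optimal, and displacement monotonicity cannot replace the two structures (Theorem~\ref{thm:sharp});
\item Potential or monotone couplings with no regularity in the state have a dimension-free bias (Theorem~\ref{thm:value});
\item Strong propagation of chaos holds at the rate $n^{-1/2}$ for $p=1$ and $n^{-1/4}$ for $p=2$, with possibly degenerate and law-dependent noise (Theorem~\ref{thm:MV}). For strongly displacement monotone drifts it is uniform in time (Theorem~\ref{thm:uniform});
\item Mean-field equilibria of potential or monotone games are $\varepsilon_n$-Nash at a dimension-free rate (Theorem~\ref{thm:nonconvex}). In convex games $\varepsilon_n=O(n^{-1/p})$. If the game is also displacement monotone, all open-loop Nash equilibria converge at that rate in mean square (Theorem~\ref{thm:MFG}).
\end{enumerate}

\medskip
{\bf\noindent Notations.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. The space $\MCP^2(\RR^d)$ consists of the probability measures with finite second moment, and
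\[
M_2(\mu)=\Big(\int|x|^2\ud\mu\Big)^{1/2},\qquad V(\mu)=\iint|x-y|^2\ud\mu(x)\ud\mu(y)=2\,\mathrm{Var}(\mu).
\]
Throughout, $p\in[1,2]$ and $\W_p$ is the $p$-Wasserstein metric, so that $\W_1\le\W_p\le\W_2$. We write $\la\varphi,\nu\ra=\int\varphi\ud\nu$, $T\nu$ for the push-forward of $\nu$ by a map $T$, $\MCL(X)$ for the law of $X$, and $\mathcal H$ for relative entropy.

The metrics of \cite{HHL} are $\dF(\nu,\nu')=\sup_{\varphi\in\Phi}|\la\varphi,\nu-\nu'\ra|$. Here $\Phi$ is a class of $A_1$-Lipschitz functions whose Rademacher complexity at any points $x^1,\dots,x^n$ is at most $\frac{A_3}n(\sum_i(1+|x^i|^2))^{1/2}$. For the empirical measure of an i.i.d. sample, \cite[Theorem 2.7]{HHL} gives
\begin{equation}\label{eq:HHL}
\EE\,\dF^2(\bar\mu^n,\mu)\le (A_1^2+4A_3^2)\big(1+M_2(\mu)^2\big)n^{-1}.
\end{equation}

\section{Two Classes of Dimension-Free Interactions}\label{sec:main}

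A \emph{coupling} is a measurable function $f:\RR^d\times\MCP^2(\RR^d)\to\RR$ such that each $f(\nu):=f(\cdot,\nu)$ has at most quadratic growth.

\begin{defn}[potential and monotone couplings]
A coupling $f$ is \emph{potential} if there is $F:\MCP^2(\RR^d)\to\RR$ such that, for all $\nu,\nu'$,
\begin{equation}\label{def:pot}
F(\nu')-F(\nu)=\int_0^1\big\la f((1-s)\nu+s\nu'),\nu'-\nu\big\ra\ud s.
\end{equation}
It is \emph{monotone} if $\la f(\nu)-f(\nu'),\nu-\nu'\ra\ge0$ for all $\nu,\nu'$.
\end{defn}

Both properties are preserved when we add to $f$ a function of $\nu$ alone, or a function of $x$ alone with at most quadratic growth. In the potential case, $\nabla_xf$ is the Wasserstein gradient of $F$.

\begin{assu}[Lipschitz field]\label{assu:field}
The field is $b=\nabla_xf$, where $f$ is a potential or monotone coupling that is $C^1$ in $x$. There is $L>0$ such that, for all $x,x',\nu,\nu'$,
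\begin{equation}\label{eq:lip}
|b(x,\nu)-b(x',\nu')|\le L\big(|x-x'|+\W_p(\nu,\nu')\big).
\end{equation}
\end{assu}

For comparison, we recall a third common structure. A field $b$ is \emph{$\kappa$-displacement monotone} if
\begin{equation}\label{def:disp}
\EE\big[\big(b(X,\MCL(X))-b(Y,\MCL(Y))\big)\cdot(X-Y)\big]\ge\kappa\,\EE|X-Y|^2
\end{equation}
for all square-integrable $X,Y$. When $\kappa=0$ we simply call it displacement monotone.

Fix $\mu\in\MCP^2(\RR^d)$, and let $X^1,\dots,X^n,X'$ be i.i.d. with law $\mu$. Put $S=(X^1,\dots,X^n)$ and $S'=(X',X^2,\dots,X^n)$, with empirical measures $\mu_S$ and $\mu_{S'}$. Then
\begin{equation}\label{eq:basic}
\W_p(\mu_S,\mu_{S'})\le w:=n^{-1/p}|X^1-X'|,\qquad \EE|X^1-X'|^2=V(\mu),\qquad \EE\,\W_p^2(\mu_S,\mu)\le V(\mu).
\end{equation}
The last bound uses only the product coupling, and it is all we need to know about $\W_p(\mu_S,\mu)$. We will also use the elementary inequality
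\[
\W_p\big((1-s)\nu+s\nu',(1-s)\nu+s\nu''\big)\le s^{1/p}\,\W_p(\nu',\nu''),\qquad 0\le s\le 1,
\]
and the following identity from \cite{BE}.

\begin{lem}\label{lem:swap}
Let $g_S:\RR^d\to\RR$ depend symmetrically on the sample $S$, with $g_S(X^1)$ and $g_S(X')$ integrable. Then
\[
\EE\la g_S,\mu_S-\mu\ra=\EE\big[(g_S-g_{S'})(X^1)\big]=\tfrac12\,\EE\big[(g_S-g_{S'})(X^1)-(g_S-g_{S'})(X')\big].
\]
\end{lem}
\begin{proof}
By symmetry $\EE\la g_S,\mu_S\ra=\EE g_S(X^1)$, and by independence $\EE\la g_S,\mu\ra=\EE g_{S'}(X^1)$. Exchanging $X^1$ and $X'$ gives the second equality.
\end{proof}

\subsection{Convergence Analysis for the Field}

\begin{thm}\label{thm:main}
Under Assumption~\ref{assu:field}, for every $d\ge1$, $n\ge1$ and $\mu\in\MCP^2(\RR^d)$:
\begin{enumerate}[(a)]
\item $\displaystyle\Eout^2:=\EE\int|b(x,\mu_S)-b(x,\mu)|^2\ud\mu(x)\le36L^2V(\mu)\,n^{-1/p}$;
\item $\displaystyle\Ein^2:=\EE\,\frac1n\sum_{i=1}^n|b(X^i,\mu_S)-b(X^i,\mu)|^2\le36L^2V(\mu)\,n^{-1/p}$.
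\end{enumerate}
\end{thm}

\begin{proof}
Write $V=V(\mu)$ and $\epsilon=LV^{1/2}n^{-1/(2p)}$. We must show that $\Eout,\Ein\le6\epsilon$.

\medskip\noindent\textbf{Step 1: Transport along the error.}
Normalize $f(0,\nu)=0$, and set $h(x,\nu)=f(x,\nu)-f(x,\mu)$ and $e=\nabla_xh$. The coupling $h$ is potential or monotone if $f$ is, and \eqref{eq:lip} gives
\begin{equation}\label{eq:e}
|e(x,\nu)|\le L\W_p(\nu,\mu),\quad |e(x,\nu)-e(x,\nu')|\le L\W_p(\nu,\nu'),\quad |e(x,\nu)-e(x',\nu)|\le2L|x-x'|.
\end{equation}
Together with \eqref{eq:basic}, these bounds make all the expectations below finite.

Let $v_S=e(\cdot,\mu_S)$ be the error field. Then $\Ein^2=\EE\|v_S\|_{\mu_S}^2=\EE|v_S(X^1)|^2$ and $\Eout^2=\EE\|v_S\|_\mu^2=\EE|v_{S'}(X^1)|^2$. Since $|v_S-v_{S'}|\le Lw$ everywhere,
\begin{equation}\label{eq:inout}
|\Ein-\Eout|\le L(\EE w^2)^{1/2}\le\epsilon.
\end{equation}
For a constant $t\ge0$, define $T_S(x)=x+tv_S(x)$. For every $\nu\in\MCP^2(\RR^d)$,
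\begin{equation}\label{eq:T}
\mathrm{Lip}(T_S)\le1+2tL,\qquad \sup_x|T_S(x)-T_{S'}(x)|\le tLw,\qquad \W_p(T_S\nu,\nu)\le t\|v_S\|_\nu.
\end{equation}
For any $\pi,\nu\in\MCP^2(\RR^d)$ we have
\[
\la h(\pi),T_S\nu-\nu\ra=t\int\!\!\int_0^1e\big(x+rtv_S(x),\pi\big)\cdot v_S(x)\ud r\ud\nu(x).
\]
By \eqref{eq:e}, the vector $e(x+rtv_S(x),\pi)$ has norm at most $L\W_p(\pi,\mu)$. It also lies within $2Lrt|v_S(x)|+L\W_p(\pi,\mu_S)$ of $v_S(x)$. Hence
\begin{align}
|\la h(\pi),T_S\nu-\nu\ra|&\le tL\,\W_p(\pi,\mu)\,\|v_S\|_\nu,\label{eq:up}\\
\la h(\pi),T_S\nu-\nu\ra&\ge t(1-tL)\|v_S\|_\nu^2-tL\,\W_p(\pi,\mu_S)\,\|v_S\|_\nu.\label{eq:low}
\end{align}

\noindent\textbf{Step 2: Monotone couplings.}
Let $g_S=h(\mu_S)-h(T_S\mu)$. Monotonicity says that $\la g_S,\mu_S-T_S\mu\ra\ge0$, that is,
\begin{equation}\label{eq:minty}
\la g_S,T_S\mu-\mu\ra\le\la g_S,\mu_S-\mu\ra.
\end{equation}
Apply \eqref{eq:low} with $(\pi,\nu)=(\mu_S,\mu)$ and \eqref{eq:up} with $(\pi,\nu)=(T_S\mu,\mu)$. In view of \eqref{eq:T}, the left side of \eqref{eq:minty} is at least $t(1-2tL)\|v_S\|_\mu^2$.

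For the right side, note that $\W_p(T_S\mu,T_{S'}\mu)\le tLw$. By \eqref{eq:e}, the function $g_S-g_{S'}$ is therefore $L(1+tL)w$-Lipschitz. Lemma~\ref{lem:swap} gives
\[
t(1-2tL)\Eout^2\le\tfrac12L(1+tL)\,\EE\big[w|X^1-X'|\big]=\tfrac12L(1+tL)Vn^{-1/p}.
\]
With $t=1/(4L)$ this reads $\Eout^2\le5\epsilon^2$, and \eqref{eq:inout} completes the monotone case.

\medskip\noindent\textbf{Step 3: Potential couplings.}
Let $H$ be a potential of $h$. We claim that, for every $t\ge0$,
\begin{equation}\label{eq:claim}
\big|\EE\big[H(T_S\mu_S)-H(T_S\mu)\big]\big|\le\tfrac12L(1+3tL)(1+4tL)\,Vn^{-1/p}.
\end{equation}
Fix $s\in[0,1]$, and put $\pi_S=T_S((1-s)\mu+s\mu_S)$ and $g_S(x)=h(T_S(x),\pi_S)$. Push-forward is linear, so \eqref{def:pot} shows that $H(T_S\mu_S)-H(T_S\mu)$ is the integral over $s$ of $\la g_S,\mu_S-\mu\ra$. By \eqref{eq:e} and \eqref{eq:T},
\begin{align*}
\W_p(\pi_S,\pi_{S'})&\le(1+2tL)w+tLw=(1+3tL)w,\\
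\W_p(\pi_{S'},\mu)&\le\W_p(\pi_{S'},T_{S'}\mu)+\W_p(T_{S'}\mu,\mu)\le(1+3tL)\W_p(\mu_{S'},\mu).
\end{align*}
Now split
\[
g_S-g_{S'}=\big[h(T_S\,\cdot,\pi_S)-h(T_S\,\cdot,\pi_{S'})\big]+\big[h(T_S\,\cdot,\pi_{S'})-h(T_{S'}\,\cdot,\pi_{S'})\big].
\]
The first bracket is Lipschitz with constant $(1+2tL)\,L(1+3tL)w$. The second is bounded in absolute value by $L(1+3tL)\W_p(\mu_{S'},\mu)\cdot tLw$. Lemma~\ref{lem:swap} therefore yields
\[
|\EE\la g_S,\mu_S-\mu\ra|\le\tfrac12L(1+3tL)\,\EE\Big[w\Big((1+2tL)|X^1-X'|+2tL\,\W_p(\mu_{S'},\mu)\Big)\Big].
\]
The Cauchy--Schwarz inequality and \eqref{eq:basic} give \eqref{eq:claim}.

Next, every measure on the segment from $\nu$ to $T_S\nu$ is within $\W_p$-distance $t\|v_S\|_\nu$ of $\nu$. Using \eqref{def:pot} with \eqref{eq:low} for $\nu=\mu_S$, and with \eqref{eq:up} for $\nu=\mu$, we get
\[
H(T_S\mu_S)-H(\mu_S)\ge t(1-2tL)\|v_S\|_{\mu_S}^2,\qquad H(T_S\mu)-H(\mu)\le Lt^2\|v_S\|_\mu^2.
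\]
Subtract these inequalities, take expectations, and apply \eqref{eq:claim} at $t$ and at $0$. We obtain
\[
t(1-2tL)\Ein^2-Lt^2\Eout^2\le\tfrac12L\big[(1+3tL)(1+4tL)+1\big]Vn^{-1/p}.
\]
With $t=1/(8L)$ this reads $6\Ein^2-\Eout^2\le98\epsilon^2$. By \eqref{eq:inout}, $\Eout^2\le2\Ein^2+2\epsilon^2$. Hence $\Ein\le5\epsilon$ and $\Eout\le6\epsilon$.
\end{proof}

\begin{rem}
The dimension enters only through $V(\mu)$, just as it enters \eqref{eq:HHL} through $M_2(\mu)$. The proof does use that \eqref{eq:lip} holds at every $x$. We make no claim for fields that are only Lipschitz after being lifted to $L^2$ random variables.
\end{rem}

\begin{rem}
Monotonicity may fail by an amount measured in a metric of \cite{HHL}. Suppose that $\la f(\nu)-f(\nu'),\nu-\nu'\ra\ge-M\dF^2(\nu,\nu')$. Then the right side of \eqref{eq:minty} gains the term
\[
M\dF^2(\mu_S,T_S\mu)\le2M\dF^2(\mu_S,\mu)+2MA_1^2t^2\|v_S\|_\mu^2.
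\]
Taking $t=(4L+4MA_1^2)^{-1}$ and using \eqref{eq:HHL}, we again obtain the rate $n^{-1/p}$.
\end{rem}

\subsection{Convergence Analysis for the Coupling}

For games without convexity we need an estimate on $f$ itself. It requires no regularity in the state.

\begin{assu}[Lipschitz coupling]\label{assu:value}
The coupling $f$ is potential or monotone, and for all $x,\nu,\nu'$,
\[
|f(x,\nu)-f(x,\nu')|\le L\big(1+|x|+M_2(\nu)+M_2(\nu')\big)\W_p(\nu,\nu').
\]
\end{assu}

\begin{thm}\label{thm:value}
Under Assumption~\ref{assu:value}, let $\mu,\zeta\in\MCP^2(\RR^d)$ and $R=1+M_2(\mu)+M_2(\zeta)$. Then, with an absolute constant $C$,
\[
\big|\EE\la f(\mu_S)-f(\mu),\zeta-\mu\ra\big|\le CLR^2\,n^{-\frac1{p(p+1)}}.
\]
\end{thm}

\begin{proof}
Let $h(\nu)=f(\nu)-f(\mu)$ and $\Delta=\EE\la h(\mu_S),\zeta-\mu\ra$. For $t\in[0,1]$ write $\nu^t=(1-t)\nu+t\zeta$. Every measure below is a mixture of $\mu,\zeta,\mu_S,\mu_{S'}$. Its moment $M_2$ is thus at most $R_*=R+M_2(\mu_S)+M_2(\mu_{S'})$, and $\EE R_*^2\le9R^2$.

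We use two estimates. First, let $\pi_S=a\mu_S+(1-a)\pi$, where $a\in[0,1]$ and $\pi$ is a deterministic mixture of $\mu$ and $\zeta$. The first equality of Lemma~\ref{lem:swap} gives
\begin{equation}\label{eq:v1}
|\EE\la h(\pi_S),\mu_S-\mu\ra|\le L\,\EE\big[(1+|X^1|+2R_*)w\big]\le CLR^2n^{-1/p}.
\end{equation}
Second, $\W_p(\nu^t,\nu)\le t^{1/p}\W_p(\zeta,\nu)$. So for $\nu,\nu'\in\{\mu,\mu_S\}$,
\begin{equation}\label{eq:v2}
\EE|\la h(\nu^t)-h(\nu),\zeta-\nu'\ra|\le CLR^2t^{1/p}.
\end{equation}
Put $\delta=LR^2(n^{-1/p}+t^{1+1/p})$. It suffices to prove that $t|\Delta|\le C\delta$ and then to take $t=n^{-1/(p+1)}$.

If $f$ is monotone, comparing $\mu_S$ with $\mu^t$ and $\mu_S^t$ with $\mu$ gives
\begin{align*}
0&\le\la h(\mu_S)-h(\mu^t),\mu_S-\mu\ra-t\la h(\mu_S),\zeta-\mu\ra+t\la h(\mu^t),\zeta-\mu\ra,\\
0&\le(1-t)\la h(\mu_S^t),\mu_S-\mu\ra+t\la h(\mu_S),\zeta-\mu\ra+t\la h(\mu_S^t)-h(\mu_S),\zeta-\mu\ra.
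\end{align*}
Take expectations and use \eqref{eq:v1}, \eqref{eq:v2} and $h(\mu)=0$. The first line gives $t\Delta\le C\delta$, and the second gives $-t\Delta\le C\delta$.

If $f$ is potential, let $H$ be a potential of $h$. By \eqref{def:pot} and \eqref{eq:v1}, $|\EE[H(\mu_S^s)-H(\mu^s)]|\le C\delta$ for $s\in\{0,t\}$. By \eqref{eq:v2}, $|H(\mu^t)-H(\mu)|\le C\delta$. Hence $|\EE[H(\mu_S^t)-H(\mu_S)]|\le C\delta$. On the other hand,
\[
H(\mu_S^t)-H(\mu_S)=\int_0^t\la h(\mu_S^s),\zeta-\mu_S\ra\ud s,
\]
and by \eqref{eq:v2} and \eqref{eq:v1} the expectation of this integral is within $C\delta$ of $t\Delta$.
\end{proof}

\section{Examples of Interactions Satisfying Assumption~\ref{assu:field}}\label{sec:examples}

\subsection{Energies of Rich Feature Classes}

Let $\mathcal G$ be any class of $C^1$ functions $\varphi$ with $\varphi(0)=0$, $|\nabla\varphi|\le1$ and $\mathrm{Lip}(\nabla\varphi)\le1$. Let $\iota(x)=(\varphi(x))_{\varphi\in\mathcal G}\in\ell^\infty(\mathcal G)$. Suppose that $U:\ell^\infty(\mathcal G)\to\RR$ has a Fr\'echet derivative that is bounded by $K$ and $K$-Lipschitz. The energy $F(\nu)=U(\int\iota\ud\nu)$ has the coupling
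\[
f(x,\nu)=DU\Big(\int\iota\ud\nu\Big)\,\iota(x).
\]
The derivative $D\iota$ is bounded by $1$ and $1$-Lipschitz, and $\|\int\iota\ud(\nu-\nu')\|_\infty=\mathrm D_{\mathcal G}(\nu,\nu')\le\W_1(\nu,\nu')$. So Assumption~\ref{assu:field} holds with $p=1$ and $L=K$.

The field need not be differentiable in $\nu$. The natural IPM $\mathrm D_{\mathcal G}$ may also suffer from the CoD. Indeed, take the largest possible $\mathcal G$ and $\mu$ uniform on a cube. Placing bumps in the cells missed by the sample shows that $\mathrm D_{\mathcal G}(\mu_S,\mu)\ge c_dn^{-2/d}$. The field nevertheless converges at the rate $n^{-1/2}$.

\subsection{An Extremal Field}

Our second example shows that Theorem~\ref{thm:main} cannot be improved. In particular, for $p>1$ the optimal rate is slower than the rate $n^{-1/2}$ that smoothness or \eqref{eq:HHL} would give.

\begin{thm}\label{thm:sharp}
Let $d\ge2$, $n\ge2$ and $p\in[1,2]$.
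\begin{enumerate}[(a)]
\item There exist $\mu$ supported in the unit ball and a coupling that is both potential and monotone, satisfying Assumption~\ref{assu:field} with an absolute constant $L$, such that
\[
\Eout^2=\Ein^2\ge c\,n^{-\frac1p-\frac2{d-1}}.
\]
Here $c>0$ is absolute. For the system $\dot X_t^i=-b(X_t^i,\frac1n\sum_j\delta_{X^j_t})$ with i.i.d. initial states of law $\mu$, the mean-field limit is the constant flow $\mu$, and $\W_1^2(\MCL(X_1^1),\mu)$ obeys the same lower bound. When $d\ge1+\log n$, this bound is at least $ce^{-2}n^{-1/p}$.
\item There is a displacement monotone field $b=\nabla_xf$ satisfying \eqref{eq:lip} with $L=p=1$, and a law $\mu$ on the unit ball, such that $\Eout^2=\Ein^2\ge\frac14(2n)^{-2/(d-1)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $x=(x_1,y)\in\RR\times\RR^{d-1}$, and let $C$ denote absolute constants.

For claim (a), put $r=n^{-1/(d-1)}$ and $\tau=rn^{-1/(2p)}$. A maximal $r$-separated subset of the unit ball of $\RR^{d-1}$ has at least $n$ points, by comparison of volumes. Choose $z_1,\dots,z_n$ among them. Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac13,\infty)$. The functions $\varphi_j(x)=\psi(|y-z_j|/r)^2$ have disjoint supports, and
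\[
|\nabla\varphi_j|\le C/r,\qquad\mathrm{Lip}(\nabla\varphi_j)\le C/r^2,\qquad\mathrm{Lip}(\varphi_j^{1/p})\le C/r.
\]
Let $\Psi(u)=\int_0^u\min\{1,\max\{s,0\}\}\ud s$, and define
\[
\Gamma(\nu)=\frac1n\sum_{j=1}^n\Psi\big(n\la\varphi_j,\nu\ra-1\big)\in[0,1],\qquad u(\nu)=\Gamma(\nu)+\frac{\la x_1,\nu\ra}\tau,\qquad F(\nu)=\tau^2\Psi(u(\nu)).
\]
Since $\Psi$ is convex and nondecreasing, $F$ is convex along segments. Its coupling is therefore monotone as well as potential. With $q_j(\nu)=\Psi'(n\la\varphi_j,\nu\ra-1)\in[0,1]$ and $\mathbf e_1$ the first basis vector, the field is
\[
b(x,\nu)=\Psi'(u(\nu))\Big[\tau^2\sum_jq_j(\nu)\nabla\varphi_j(x)+\tau\mathbf e_1\Big].
\]

We check \eqref{eq:lip}. The bracket is bounded by $C\tau$ and is $C$-Lipschitz in $x$, because $\tau\le r$ and the supports are disjoint. The map $s\mapsto\Psi'(s^p-1)$ is $4$-Lipschitz on $[0,\infty)$. By Minkowski's inequality, $\nu\mapsto\la\varphi_j,\nu\ra^{1/p}$ is $C/r$-Lipschitz for $\W_p$. Hence $q_j$ is $Cn^{1/p}/r$-Lipschitz, and the bracket is Lipschitz for $\W_p$ with constant $C\tau^2n^{1/p}/r^2=C$. Finally, $\Gamma$ has the coupling $\sum_jq_j\varphi_j$, so it is $C/r$-Lipschitz for $\W_1$. The factor $\Psi'(u(\nu))\in[0,1]$ is thus $C/\tau$-Lipschitz, and \eqref{eq:lip} follows.

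Let $\mu$ be uniform on the points $(0,z_j)$. Then $u(\mu)=0$, so $b(\cdot,\mu)=0$. Let $N_j$ count the samples at $(0,z_j)$, and set $\gamma=\Gamma(\mu_S)=\frac1n\sum_j\Psi(N_j-1)$. On the support of $\mu$ we have $b(x,\mu_S)=\tau\gamma\mathbf e_1$. Moreover,
\[
\EE\gamma\ge\Psi(1)\,\PP(N_1=2)=\tfrac14\big(1-\tfrac1n\big)^{n-1}\ge\tfrac1{4e}.
\]
This proves the bound on $\Eout$ and $\Ein$.

In the particle system the $y$-coordinates do not move, and all the first coordinates equal $-\tau\gamma(1-e^{-t})$. Indeed, along this motion $u=\gamma e^{-t}\in[0,1]$, so $\Psi'(u)=u$. Since $\mu$ is carried by $\{x_1=0\}$, we get $\W_1(\MCL(X_1^1),\mu)\ge(1-e^{-1})\tau\,\EE\gamma$.

For claim (b), we adapt the example in \cite{AL}. Let $\omega$ be uniform on the unit ball of $\RR^{d-1}$, let $\mu=\delta_0\otimes\omega$, and let $\nu_y$ denote the $y$-marginal of $\nu$. Take
\[
f(x,\nu)=\tfrac12|x|^2+x_1\W_1(\nu_y,\omega),\qquad b(x,\nu)=x+\W_1(\nu_y,\omega)\,\mathbf e_1.
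\]
Then \eqref{eq:lip} holds, and the left side of \eqref{def:disp} is at least $\EE|X-Y|^2-(\EE|X-Y|)^2\ge0$. Any $n$ balls of radius $(2n)^{-1/(d-1)}$ cover at most half of the mass of $\omega$. Hence $\W_1((\mu_S)_y,\omega)\ge\frac12(2n)^{-1/(d-1)}$.
\end{proof}

For $p=1$ the rate is attained in every dimension: the field $b(x,\nu)=\int z\ud\nu(z)$ has $\Eout^2=V(\mu)/(2n)$.

\section{Application to the McKean--Vlasov SDE}\label{sec:mv}

Let $W^i$ be independent $m$-dimensional Brownian motions. Let $\eta^i$ be i.i.d. square-integrable initial states, independent of the $W^i$. We compare the particle system with independent copies of its limit:
\begin{align}
\mathrm dX_t^i&=B(t,X_t^i,\bar\mu_t^n)\ud t+\Sigma(t,X_t^i,\bar\mu_t^n)\ud W_t^i,&X_0^i&=\eta^i,&\bar\mu_t^n&=\frac1n\sum_{j=1}^n\delta_{X_t^j},\label{eq:particles}\\
\mathrm dY_t^i&=B(t,Y_t^i,\mu_t)\ud t+\Sigma(t,Y_t^i,\mu_t)\ud W_t^i,&Y_0^i&=\eta^i,&\mu_t&=\MCL(Y_t^i).\label{eq:MV}
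\end{align}

\begin{assu}\label{assu:MV}
The coefficients are measurable, and $B(t,0,\delta_0)$ and $\Sigma(t,0,\delta_0)$ are bounded on $[0,T]$. For each $t$ there are fields $b_t^1,\dots,b_t^k$, each satisfying Assumption~\ref{assu:field} with the same $L$ and $p$, such that
\[
|B(t,x,\nu)-B(t,x',\nu')|^2+\|\Sigma(t,x,\nu)-\Sigma(t,x',\nu')\|_F^2\le K^2\Big(|x-x'|^2+\sum_{j=1}^k|b_t^j(x,\nu)-b_t^j(x,\nu')|^2\Big).
\]
\end{assu}

\begin{rem}
The assumption holds whenever $B$ and $\Sigma$ are Lipschitz functions of $x$ and of finitely many potential or monotone Lipschitz fields. It covers Wasserstein gradient flows and mean-field Langevin dynamics ($B=-b$), Hamiltonian flows ($B=Jb$ with $J$ symplectic), and kinetic Langevin dynamics. No ellipticity is required.
\end{rem}

The coefficients are Lipschitz in $(x,\W_2)$. So \eqref{eq:particles} and \eqref{eq:MV} have unique square-integrable solutions \cite{CDbook}, and $V_T:=\sup_{t\le T}V(\mu_t)$ is finite.

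\begin{thm}\label{thm:MV}
Under Assumption~\ref{assu:MV}, there is a constant $C$, depending only on $K,L,k$ and $T$, such that:
\begin{enumerate}[(a)]
\item $\displaystyle\EE\sup_{0\le t\le T}|X_t^1-Y_t^1|^2\le CV_T\,n^{-1/p}$.
\item For every metric $\dF$ as in \eqref{eq:HHL} and every $t\le T$,
\[
\EE\,\dF^2(\bar\mu_t^n,\mu_t)\le CA_1^2V_T\,n^{-1/p}+2(A_1^2+4A_3^2)\big(1+M_2(\mu_t)^2\big)n^{-1}.
\]
\item If $\Sigma=\sigma I_d$ with $\sigma>0$, then on path space, for $1\le l\le n$,
\[
\mathcal H\big(\MCL(X^1,\dots,X^l)\,\big|\,\MCL(Y^1)^{\otimes l}\big)\le C\sigma^{-2}V_T\,l\,n^{-1/p}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\hat\mu_t^n$ be the empirical measure of the $Y_t^i$, and let $\delta(t)=\EE\sup_{s\le t}|X_s^1-Y_s^1|^2$. By exchangeability, $\EE\W_2^2(\bar\mu_t^n,\hat\mu_t^n)\le\delta(t)$. Theorem~\ref{thm:main} (b) then gives
\[
\EE|b_t^j(Y_t^1,\bar\mu_t^n)-b_t^j(Y_t^1,\mu_t)|^2\le2L^2\delta(t)+72L^2V_Tn^{-1/p}.
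\]
Using Assumption~\ref{assu:MV} with $x=Y_t^1$ and $x'=X_t^1$, we obtain
\begin{equation}\label{eq:coef}
\EE\big[|B(t,X_t^1,\bar\mu_t^n)-B(t,Y_t^1,\mu_t)|^2+\|\Sigma(t,X_t^1,\bar\mu_t^n)-\Sigma(t,Y_t^1,\mu_t)\|_F^2\big]\le C\big(\delta(t)+V_Tn^{-1/p}\big).
\end{equation}
For claim (a), the Cauchy--Schwarz and Doob inequalities give $\delta(t)\le C\int_0^t(\delta(s)+V_Tn^{-1/p})\ud s$, and Gronwall's lemma applies.

Claim (b) follows from $\dF(\bar\mu_t^n,\hat\mu_t^n)\le A_1\W_2(\bar\mu_t^n,\hat\mu_t^n)$, claim (a) and \eqref{eq:HHL}.

For claim (c), Girsanov's theorem bounds the entropy for $l=n$ by
\[
\frac n{2\sigma^2}\int_0^T\EE|B(t,X_t^1,\bar\mu_t^n)-B(t,X_t^1,\mu_t)|^2\ud t.
\]
By \eqref{eq:coef}, claim (a) and the Lipschitz continuity of $B$ in $x$, this is at most $C\sigma^{-2}V_Tn^{1-1/p}$. Entropy relative to a product measure is superadditive, so the entropy of $l$ particles is at most $2l/n$ times this bound.
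\end{proof}

By Theorem~\ref{thm:sharp} (a), the exponent in claim (a) is optimal. One may also add $K^2\dF^2(\nu,\nu')$ to the right side in Assumption~\ref{assu:MV}. By \eqref{eq:HHL} this costs a further $O(1/n)$ in \eqref{eq:coef}, so the interactions of \cite{HHL} can be combined with ours.

With additive noise, the dependence on time is explicit.

\begin{thm}\label{thm:uniform}
Let $B=-b$, where $b$ satisfies Assumption~\ref{assu:field} and is $\kappa$-displacement monotone for some $\kappa\in\RR$. Let $\Sigma$ be constant. Then
\[
\big(\EE|X_t^1-Y_t^1|^2\big)^{1/2}\le6L\,n^{-\frac1{2p}}\int_0^te^{-\kappa(t-s)}V(\mu_s)^{1/2}\ud s.
\]
If $\kappa>0$, then
\[
\sup_{t\ge0}\EE|X_t^1-Y_t^1|^2\le\frac{36L^2}{\kappa^2}\max\Big\{V(\mu_0),\frac{\|\Sigma\|_F^2}\kappa\Big\}\,n^{-1/p}.
\]
\end{thm}

\begin{proof}
Let $u(t)^2=\frac1n\sum_i\EE|X_t^i-Y_t^i|^2$. Split the difference of the drifts as
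\[
\big[b(X_t^i,\bar\mu_t^n)-b(Y_t^i,\hat\mu_t^n)\big]+\big[b(Y_t^i,\hat\mu_t^n)-b(Y_t^i,\mu_t)\big].
\]
For the first bracket, apply \eqref{def:disp} to the pair $(X_t^i,Y_t^i)$ with a uniformly chosen index $i$. For the second, apply Theorem~\ref{thm:main} (b). We get
\[
\tfrac12(u^2)'\le-\kappa u^2+6LV(\mu_t)^{1/2}n^{-1/(2p)}u,
\]
which integrates to the first bound. It\^o's formula for two independent copies of $Y$, with \eqref{def:disp}, gives $\frac{\mathrm d}{\mathrm dt}V(\mu_t)\le-2\kappa V(\mu_t)+2\|\Sigma\|_F^2$. The second bound follows.
\end{proof}

\section{Application to Mean-Field Games}\label{sec:mfg}

Let $n\ge2$, and let $(\eta^i,W^i)$ be as in Section~\ref{sec:mv}. Player $i$ chooses a control $\alpha^i$ with values in a closed convex set $A\subset\RR^k$. Her state and cost are
\begin{gather*}
\mathrm dX_t^i=a(t,X_t^i,\alpha_t^i)\ud t+\sigma(t,X_t^i,\alpha_t^i)\ud W_t^i,\qquad X_0^i=\eta^i,\\
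J^i(\alpha^1,\dots,\alpha^n)=\EE\Big[\int_0^T\big(\ell(t,X_t^i,\alpha_t^i)+f(t,X_t^i,\mu_t^{-i})\big)\ud t+g(X_T^i,\mu_T^{-i})\Big].
\end{gather*}
Here $\mu_t^{-i}$ is the empirical measure of the other $n-1$ states. All data are measurable. Uniformly in $t$, the coefficients $a,\sigma$ are Lipschitz with linear growth in $(x,\alpha)$, and $|\ell|+|f|+|g|$ is bounded by a multiple of $1+|x|^2+|\alpha|^2+M_2(\nu)^2$.

Let $\mbA$ be the set of square-integrable $A$-valued controls that are progressively measurable for the filtration generated by all the $(\eta^j,W^j)$. Let $\mbA^i\subset\mbA$ consist of those that use only $(\eta^i,W^i)$.

For a deterministic flow $\mu=(\mu_t)$, let $J_\mu$ be the cost of player $1$ with $\mu_t$ in place of $\mu_t^{-1}$. A \emph{mean-field equilibrium} is a flow $\mu$ and a minimizer $\bar\alpha^1$ of $J_\mu$ over $\mbA^1$ whose state has law $\mu_t$ at each time. We fix one; see \cite{CD13,CDbook} for existence. Let $\bar\alpha^i\in\mbA^i$ be its independent copies, with states $\bar X^i$. We write $\bar\alpha=(\bar\alpha^1,\dots,\bar\alpha^n)$, and $\bar\alpha^{-1}$ for this profile without its first entry. The empirical measures of the $\bar X_t^i$ are denoted by $\hat\mu_t^n$ and $\hat\mu_t^{-i}$, and $V_T=\sup_{t\le T}V(\mu_t)$. By symmetry it suffices to consider deviations of player $1$.

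\begin{thm}\label{thm:nonconvex}
Suppose that $g$ and each $f(t,\cdot,\cdot)$ satisfy Assumption~\ref{assu:value}. Let $\beta\in\mbA^1$, let $\zeta_t$ be the law of its state, and let $R=1+\sup_tM_2(\mu_t)+\sup_tM_2(\zeta_t)$. Then, with an absolute constant $C$,
\[
J^1(\beta,\bar\alpha^{-1})\ge J^1(\bar\alpha)-CL(1+T)R^2\,n^{-\frac1{p(p+1)}}.
\]
\end{thm}

\begin{proof}
The state of player $1$ is independent of $\hat\mu^{-1}$, under both $\beta$ and $\bar\alpha^1$. Hence
\begin{align*}
J^1(\beta,\bar\alpha^{-1})-J^1(\bar\alpha)={}&J_\mu(\beta)-J_\mu(\bar\alpha^1)+\int_0^T\EE\la f(t,\hat\mu_t^{-1})-f(t,\mu_t),\zeta_t-\mu_t\ra\ud t\\
&+\EE\la g(\hat\mu_T^{-1})-g(\mu_T),\zeta_T-\mu_T\ra.
\end{align*}
The first difference on the right is nonnegative. Theorem~\ref{thm:value}, with $n-1$ samples, bounds the remaining terms.
\end{proof}

If $A$ is bounded, then $R$ is bounded independently of $\beta$ and $n$. The profile $\bar\alpha$ is then $\varepsilon_n$-Nash among decentralized strategies, with $\varepsilon_n=O(n^{-1/2})$ for $p=1$ and $\varepsilon_n=O(n^{-1/6})$ for $p=2$.

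Under convexity hypotheses like those of \cite{CD13,HHL}, the rate improves and deviations may use all the information.

\begin{assu}\label{assu:MFG}
\begin{enumerate}[(a)]
\item The drift is $a=a_0(t)+a_1(t)x+a_2(t)\alpha$, where $a_1$ and $a_2$ have operator norm at most $K$. The volatility depends only on $t$.
\item The function $\ell(t,\cdot,\cdot)$ is $C^1$ on $\RR^d\times\RR^k$, and there is $\lambda>0$ such that
\[
\ell(t,x',\alpha')-\ell(t,x,\alpha)-\nabla\ell(t,x,\alpha)\cdot(x'-x,\alpha'-\alpha)\ge\lambda|\alpha'-\alpha|^2.
\]
\item The couplings $g$ and $f(t,\cdot,\cdot)$ are convex in $x$, and each satisfies Assumption~\ref{assu:field}.
\end{enumerate}
\end{assu}

\begin{thm}\label{thm:MFG}
Under Assumption~\ref{assu:MFG}, there are constants $C$ and $n_0$, depending only on $K,L,\lambda$ and $T$, such that:
\begin{enumerate}[(a)]
\item For every $\beta\in\mbA$, we have $J^1(\beta,\bar\alpha^{-1})\ge J^1(\bar\alpha)-CV_T\,n^{-1/p}$.
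\item If $\nabla_xg$ and each $\nabla_xf(t,\cdot,\cdot)$ are also displacement monotone, then for $n\ge n_0$ every Nash equilibrium $\alpha\in\mbA^n$, with states $X^i$, satisfies
\[
\frac1n\sum_{i=1}^n\EE\Big[\int_0^T|\alpha_t^i-\bar\alpha_t^i|^2\ud t+\sup_{t\le T}|X_t^i-\bar X_t^i|^2\Big]\le CV_T\,n^{-1/p}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $b_t=\nabla_xf(t,\cdot,\cdot)$ for $t<T$, $b_T=\nabla_xg$, and $\theta(\mathrm dt)=\mathrm dt+\delta_T(\mathrm dt)$. Let $X^\beta$ be the state of player $i$ under $\beta\in\mbA$. The dynamics are affine with additive noise, so
\begin{equation}\label{eq:state}
\sup_{t\le T}|X_t^\beta-\bar X_t^i|^2\le C\int_0^T|\beta_t-\bar\alpha_t^i|^2\ud t.
\end{equation}

Conditioning on the data of the other players shows that $\bar\alpha^i$ is optimal against $\mu$ over all of $\mbA$. We may differentiate the cost along the segment from $\bar\alpha^i$ to $\beta$, because convex functions of quadratic growth have gradients of linear growth. This gives
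\begin{equation}\label{eq:foc}
\EE\Big[\int_0^T\nabla\ell(t,\bar X_t^i,\bar\alpha_t^i)\cdot(X_t^\beta-\bar X_t^i,\beta_t-\bar\alpha_t^i)\ud t+\int b_t(\bar X_t^i,\mu_t)\cdot(X_t^\beta-\bar X_t^i)\,\theta(\mathrm dt)\Big]\ge0.
\end{equation}

For claim (a), let $u^2=\EE\int_0^T|\beta_t-\bar\alpha_t^1|^2\ud t$. The deviation does not change $\hat\mu^{-1}$. By convexity and \eqref{eq:foc},
\[
J^1(\beta,\bar\alpha^{-1})-J^1(\bar\alpha)\ge\lambda u^2+\EE\int\big[b_t(\bar X_t^1,\hat\mu_t^{-1})-b_t(\bar X_t^1,\mu_t)\big]\cdot(X_t^\beta-\bar X_t^1)\,\theta(\mathrm dt).
\]
The state $\bar X_t^1$ has law $\mu_t$ and is independent of $\hat\mu_t^{-1}$. So Theorem~\ref{thm:main} (a) and \eqref{eq:state} bound the right side from below by
\[
\lambda u^2-CV_T^{1/2}n^{-1/(2p)}u\ge-CV_Tn^{-1/p}.
\]

For claim (b), let $u^2=\frac1n\sum_i\EE\int_0^T|\alpha_t^i-\bar\alpha_t^i|^2\ud t$, and let $\bar\mu_t^n$ be the empirical measure of the $X_t^i$. The Nash property gives the analogue of \eqref{eq:foc} at $(X^i,\alpha^i,\mu^{-i})$, in the direction of $\bar\alpha^i$. Add it to \eqref{eq:foc} with $\beta=\alpha^i$, and average over $i$. By Assumption~\ref{assu:MFG} (b),
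\[
2\lambda u^2\le\frac1n\sum_{i=1}^n\EE\int\big[b_t(\bar X_t^i,\mu_t)-b_t(X_t^i,\mu_t^{-i})\big]\cdot(X_t^i-\bar X_t^i)\,\theta(\mathrm dt).
\]
Write the bracket as
\[
\big[b_t(\bar X_t^i,\mu_t)-b_t(\bar X_t^i,\hat\mu_t^n)\big]+\big[b_t(\bar X_t^i,\hat\mu_t^n)-b_t(X_t^i,\bar\mu_t^n)\big]+\big[b_t(X_t^i,\bar\mu_t^n)-b_t(X_t^i,\mu_t^{-i})\big].
\]
By Theorem~\ref{thm:main} (b) and \eqref{eq:state}, the first term contributes at most $CV_T^{1/2}n^{-1/(2p)}u$. By \eqref{def:disp}, the second contributes at most $0$. For the third, $\bar\mu_t^n=(1-\frac1n)\mu_t^{-i}+\frac1n\delta_{X_t^i}$, so
\[
\frac1n\sum_i\EE\,\W_p^2(\bar\mu_t^n,\mu_t^{-i})\le\frac{n^{-2/p}}{n(n-1)}\sum_{i\ne j}\EE|X_t^i-X_t^j|^2\le Cn^{-2/p}(V_T+u^2).
\]
Altogether,
\[
2\lambda u^2\le CV_T^{1/2}n^{-1/(2p)}u+Cn^{-1/p}u^2.
\]
For $n\ge n_0$ the last term is absorbed, and \eqref{eq:state} gives the bound on the states.
\end{proof}

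\begin{rem}
For $p=2$, claim (a) gives $\varepsilon_n=O(n^{-1/2})$. This is the rate that \cite{HHL} obtains for data that are Lipschitz in $\dF$, while \cite{CD13} obtains $n^{-1/(d+4)}$ for data that are Lipschitz in $\W_2$. Those two papers need no potential or monotone structure, and they allow the drift to depend on the measure. Claim (b) replaces the Fournier--Guillin rate used in \cite{JT,JM} by a dimension-free one, for the games considered here.
\end{rem}

\section{Conclusion}

Potential and monotone interactions need no regularity beyond the usual Wasserstein-Lipschitz bound to be free of the CoD. Their optimal dimension-free sampling rate is $n^{-1/2}$ for $\W_1$ and $n^{-1/4}$ for $\W_2$, whereas displacement monotone interactions can still converge as slowly as $n^{-1/(d-1)}$. Inserting this estimate into the standard coupling arguments removes the CoD from propagation of chaos, from the construction of approximate Nash equilibria, and from the convergence of open-loop equilibria.

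Three questions are left open. We do not know the best exponent for $p>1$ in a fixed dimension, where Theorems~\ref{thm:main} and~\ref{thm:sharp} differ by the factor $n^{-2/(d-1)}$. We do not know whether the exponent in Theorem~\ref{thm:value} is optimal for $p>1$. Finally, we have not treated the convergence of closed-loop Nash equilibria. There the players react to one another, and Lemma~\ref{lem:swap} does not apply directly.

\end{document}
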